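\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\title{The Exponent of Dimension Quotients of\\ Metabelian Lie Rings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Let $L$ be a Lie ring with lower central series $\{\gamma_n(L)\}_{n\geq1}$ and dimension series $\{\delta_n(L)\}_{n\geq1}$. Passi and Sicking proved that $2\delta_n(L)\subseteq\gamma_n(L)$ for every $n$ when $L$ is metabelian. We give a short, self-contained proof, consisting of the Dynkin--Specht--Wever identity and one comparison of coefficients in a commutative polynomial ring.
\end{abstract}

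\section{Introduction}

The $n$th dimension subgroup $\delta_n(G)$ of a group $G$ consists of those $g\in G$ for which $g-1$ lies in the $n$th power of the augmentation ideal of $\Z[G]$. It contains the $n$th lower central term $\gamma_n(G)$, and E.~Rips \cite{Rips} found that the inclusion can be strict. J.~A.~Sjogren \cite{Sjogren} bounded the exponent of $\delta_n(G)/\gamma_n(G)$ in terms of $n$ alone. For these results, and for the case of metabelian groups, see \cite{Gupta}.

\medskip
L.~Bartholdi and I.~B.~S.~Passi \cite{BP} took up the corresponding problem for a Lie ring $L$ over $\Z$. Here $\gamma_1(L)=L$, $\gamma_{n+1}(L)=[\gamma_n(L),L]$ and $\delta_n(L)=L\cap\varpi^n(L)$, where $\varpi(L)$ is the augmentation ideal of the universal enveloping algebra $\U(L)$. They showed that $\delta_4(L)/\gamma_4(L)$ is killed by $2$ and can be nonzero. Torsion of every prime order occurs in the dimension quotients of Lie rings \cite{BM}, but Passi and T.~Sicking \cite{PS} proved that for metabelian $L$ all these quotients are killed by $2$. Their theorem is quoted and used in the recent work of V.~Ionin, R.~Mikhailov and T.~Petrov \cite{IMP}. The original proof is the only one known to us; we have not been able to consult the later thesis \cite{Sicking}.

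\medskip
The purpose of this note is to give a simpler proof of that theorem (Theorem~\ref{main}). We may suppose that $\gamma_n(L)=0$. For a suitable free presentation $L=F/R$, every element of $\delta_n(L)$ has a lift $w=w_2+w_3+\cdots\in F$, with $w_d$ homogeneous of degree $d$, such that
\[
 2w_2+3w_3+4w_4+\cdots\in R
 \qquad\text{and}\qquad
 w_3,\,w_4,\,\ldots\in R.
\]
Hence $2w\in R$. By comparison, the proof in \cite{PS} first determines two Fox-type ideals of $F$ by repeated elimination of generators. It then applies this description to $w$, applies it again to the first-letter coefficients of $w$, and finishes with the antipode of $\U(F)$. Here one coefficient comparison replaces the determination of the ideals, and the Dynkin map replaces the remaining steps.

\medskip
The tools are all known. Pre-abelian presentations, the choice of the lift and the use of first-letter coefficients are taken from \cite{BP,PS}. The assertion that $w_d\in R$ for $d\geq3$ is implicit in \cite[Lemma~2.2]{PS}. Our proof of it is short because we take the standard spanning set of the free metabelian Lie ring for the order of the generators opposite to that of \cite{PS}. Relative to the elementary divisors, this is the order customary for groups \cite{Gupta}. The Dynkin--Specht--Wever identity is classical \cite[Chapter~V]{Jacobson}. Its case of degree two is the last step in \cite{PS}, and bracketing operators also occur in proofs of Sjogren's theorem (see \cite{Gupta}). A related computation, with values in a relation module, appears in \cite[Section~3]{Mikhailov}.

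\section{The exponent of metabelian dimension quotients}

Let $F$ be the free Lie ring on $X_1,\ldots,X_m$. We regard it as a graded Lie subring of the free associative ring $\U(F)=\Z\langle X_1,\ldots,X_m\rangle$ (see \cite{Witt}), and abbreviate $\varpi(F)$ to $\varpi$. Commutators are left-normed. We write $L'=[L,L]$ and $L''=[L',L']$, so that $L$ is metabelian when $L''=0$.

\begin{theorem}[Passi--Sicking]\label{main}
Every metabelian Lie ring $L$ satisfies $2\delta_n(L)\subseteq\gamma_n(L)$ for all $n\geq1$.
\end{theorem}

The case $n=1$ is trivial, so fix $n\geq2$. An equation exhibiting an element of $L$ as a member of $\varpi^n(L)$ follows from finitely many defining relations of $\U(L)$, so we may assume that $L$ is finitely generated. Passing to $L/\gamma_n(L)$, we may also assume that $\gamma_n(L)=0$.

Thus $L=F/R$ with $F''+\gamma_n(F)\subseteq R$. Apply the elementary divisor theorem to the subgroup $(R+F')/F'$ of $F/F'\cong\Z^m$. After a linear change of the free generators, we have
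\begin{equation}\label{preab}
 R+F'=\Z e_1X_1+\cdots+\Z e_mX_m+F',
 \qquad e_1\mid e_2\mid\cdots\mid e_m,
\end{equation}
with integers $e_k\geq0$.

\begin{lemma}\label{key}
Let $w\in F\cap(\varpi^n+\varpi R)$, and let $w_d\in F$ be its homogeneous component of degree $d$. Then
\begin{enumerate}
 \item[$(i)$] $\sum_d d\,w_d\in R$;
 \item[$(ii)$] $w_d\in R$ for every $d\neq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The Dynkin map is the additive map
\[
 \theta\colon\varpi\to F,\qquad
 \theta(X_{i_1}\cdots X_{i_d})=[X_{i_1},\ldots,X_{i_d}].
\]
By its definition, $\theta$ is a homomorphism of right $\U(F)$-modules, where $F$ carries the adjoint action. In particular,
\begin{equation}\label{dynkin}
 \theta(uv)=[\theta(u),v]\qquad(u\in\varpi,\ v\in F).
\end{equation}
Hence $\theta(w)\in\gamma_n(F)+[F,R]\subseteq R$. For $u,v\in F$, formula \eqref{dynkin} also gives $\theta([u,v])=[\theta(u),v]+[u,\theta(v)]$. So $\theta$ restricts to a derivation of $F$ fixing each $X_k$, and therefore $\theta(w)=\sum_d d\,w_d$.

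\medskip\noindent
$(ii)$ We have $w_1=0$ because $w\in\varpi^2$, and $w_d\in\gamma_n(F)\subseteq R$ for $d\geq n$. Let $3\leq d<n$. Modulo $F''$, the element $w_d$ is an integral combination of distinct commutators of the form
\begin{equation}\label{normal}
 [X_{j_1},X_{j_2},\ldots,X_{j_d}],\qquad
 j_1<j_2\geq j_3\geq\cdots\geq j_d.
\end{equation}
Indeed, by the Jacobi identity, the entries of a left-normed commutator from the third onwards may be permuted modulo $F''$. Anticommutativity and the identity $[x,y,z]=[x,z,y]-[y,z,x]$ then bring the largest index to the second place.

Let $c\,[X_{i_1},\ldots,X_{i_d}]$ be a term of this combination. It suffices to show that $e_{i_d}$ divides $c$. For then $cX_{i_d}\in R+F'$ by \eqref{preab}, and since $d\geq3$,
\[
 c\,[X_{i_1},\ldots,X_{i_d}]
 =\bigl[[X_{i_1},\ldots,X_{i_{d-1}}],\,cX_{i_d}\bigr]
 \in[F',R+F']\subseteq R.
\]

Let $u\mapsto\bar u$ be the ring homomorphism from $\U(F)$ to the commutative polynomial ring $\Z[t_1,\ldots,t_m]$ that sends $X_k$ to $t_k$. It kills $F'$. Every $u\in\varpi$ is uniquely of the form $\sum_kX_ku_k$ with $u_k\in\U(F)$, and we put $\partial u=\overline{u_{i_1}}$. Then $\partial(uv)=(\partial u)\bar v$ for $u\in\varpi$ and $v\in\U(F)$. Consequently $\partial$ kills $F''$, and its value on the commutator \eqref{normal} is
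\[
 \begin{cases}
  \phantom{-}t_{j_2}t_{j_3}\cdots t_{j_d}&\text{if }j_1=i_1,\\
  -t_{j_1}t_{j_3}\cdots t_{j_d}&\text{if }j_2=i_1,\\
  \phantom{-}0&\text{otherwise.}
 \end{cases}
\]
Consider the monomial $\mu=t_{i_2}\cdots t_{i_d}$. It cannot arise in the second case, where all indices are at most $i_1<i_2$. In the first case it arises only from $[X_{i_1},\ldots,X_{i_d}]$ itself. So $c$ is the coefficient of $\mu$ in $\partial w_d$, and hence in $\partial w$.

On the other hand, the hypothesis on $w$ and \eqref{preab} give
\[
 \partial w\in(t_1,\ldots,t_m)^{n-1}+(e_1t_1,\ldots,e_mt_m).
\]
As $\mu$ has degree $d-1<n-1$, its coefficient $c$ lies in $e_{i_2}\Z+\cdots+e_{i_d}\Z$. This sum is $e_{i_d}\Z$, because $i_2\geq\cdots\geq i_d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $L=F/R$ be as above, and let $a\in\delta_n(L)$. The kernel of $\U(F)\to\U(L)$ is the two-sided ideal generated by $R$. It equals $R+\varpi R$, since $rX_k=X_kr+[r,X_k]$ and $[r,X_k]\in R$ for $r\in R$. So any lift of $a$ to $F$ lies in $\varpi^n+\varpi R+R$. Subtracting an element of $R$, we obtain a lift $w\in F\cap(\varpi^n+\varpi R)$. By Lemma~\ref{key},
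\[
 2w=\sum_d d\,w_d-\sum_{d\neq2}(d-2)\,w_d\in R.
\]
Thus $2a=0$, as required. \qed

\bigskip
The factor $2$ cannot be omitted for any $n\geq4$, by the examples in \cite{BP,PS,IMP}.

\medskip
We close with the equality $[\delta_n(L),L]=\gamma_{n+1}(L)$, which is deduced in \cite{PS}, for metabelian $L$, from the description of the Fox-type ideals. That description is not needed here either. As observed in \cite[Theorem~B]{IMP}, the adjoint action of $\U(L)$ on any Lie ring $L$ gives
\[
 [L,\delta_n(L)]\subseteq L\cdot\varpi^n(L)=\gamma_{n+1}(L),
\]
and the opposite inclusion follows from $\gamma_n(L)\subseteq\delta_n(L)$.

\end{document}
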